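\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cost}{\operatorname{cost}}
\newcommand{\faircost}{\operatorname{fair-cost}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Filter}{\operatorname{Filter}}
\newcommand{\LP}{\operatorname{BallLP}}
\newcommand{\cB}{\mathcal{B}}

\title{Approximating Socially Fair Clustering by Filtering Twice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Makarychev and Vakilian (2021) that
socially fair $\ell_p$-clustering with $\ell$ groups has a polynomial-time
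$\bigl(e^{O(p)}\frac{\log\ell}{\log\log\ell}\bigr)$-approximation. The problem
asks for $k$ centers in a metric space that minimize the largest clustering
cost paid by a group.

Our algorithm solves a linear program and runs the classical greedy filtering
procedure twice. The first run may open too many centers. A greedy rule marks
twice as many of them as have to be closed, and the second run closes at least
half of the marked ones. The algorithm is deterministic, and its analysis needs
only the triangle inequality, counting, and averaging.
\end{abstract}

\section{Introduction}\label{sec:intro}

A clustering that is cheap for a population as a whole can be expensive for one
of the groups in it. For this reason, \citet{ABV21} and \citet{GSV21} proposed
to judge a clustering by the cost of its worst-off group. \citet{AGGN10} had
studied the same objective as a model of uncertain demand.

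\begin{definition}[Socially Fair $\ell_p$-Clustering]
An instance consists of an $n$-point metric space $(P,d)$, an integer $k\ge1$,
an exponent $p\ge1$, and weight functions
$w_1,\dots,w_\ell:P\to\mathbb{R}_{\ge0}$, one for each group. The supports of
these functions may overlap. For $C\subseteq P$, write
$d(u,C)=\min_{c\in C}d(u,c)$ and
\[
\cost_j(C)=\sum_{u\in P}w_j(u)\,d(u,C)^p,\qquad
\faircost(C)=\max_{j\in[\ell]}\cost_j(C).
\]
The task is to minimize $\faircost(C)$ subject to $|C|\le k$. We denote the
optimal value by $z^*$.
\end{definition}

\citeauthor{AGGN10} obtained an $O(\log n+\log\ell)$-approximation for $p=1$,
and the two papers on fairness obtained $O(\ell)$-approximations for the
$k$-medians and $k$-means objectives. \citet{MV21} then achieved the factor
$e^{O(p)}\frac{\log\ell}{\log\log\ell}$ for every $p$. By a result of
\citet{BCMN14}, this dependence on $\ell$ is optimal unless
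$\mathrm{NP}\subseteq\bigcap_{\delta>0}\mathrm{DTIME}(2^{n^\delta})$.

\paragraph{Our Results.}
We reprove the theorem of \citeauthor{MV21} in full generality, with a
deterministic algorithm and explicit constants. Throughout the paper,
\[
L=1+\lfloor\ln\ell\rfloor\qquad\text{and}\qquad
\beta=\frac{5L}{\ln(1+L)}=O\Bigl(\frac{\log\ell}{\log\log\ell}\Bigr).
\]

\begin{theorem}\label{thm:main}
A deterministic polynomial-time algorithm finds a set $C$ of at most $k$ centers
with
\[
\faircost(C)\le 2\cdot14^p\,(4+\beta)\,z^*.
\]
In particular, socially fair $\ell_p$-clustering has an
$\bigl(e^{O(p)}\frac{\log\ell}{\log\log\ell}\bigr)$-approximation algorithm.
\end{theorem}

We know of two earlier proofs: the original one, and that of \citet{CMV22}, who
treat a wider class of objectives. Both go through the reduction of
\citet{CGTS02}, which moves demands and fractional centers to build a new
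instance with a new LP solution. Both then two-color the nearest-neighbor forest
of that instance and close random centers from one color class. They need one
probabilistic estimate for the number of centers and another for the cost
(Bennett's inequality in the first paper, Lata{\l}a's in the second).

The forest is there because a center can be closed cheaply only if a nearby
center stays open. Our main observation is that this requirement can be ignored
when the centers are chosen, and restored afterwards by a procedure that the
algorithm already contains. Given \emph{any} set of marked centers, filtering a
second time safely closes at least half of them. What remains is to mark a
prescribed number of centers, and a plain greedy rule does that. The proof thus
has no auxiliary instance, no modified LP solution, no forest, and no
concentration inequality. The only result we use without proof is that linear
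programs can be solved in polynomial time.

\paragraph{Related Work.}
Several of our ingredients are borrowed. From \citet{MV21} we take the plan of
opening slightly more than $k$ centers and closing the surplus, and the idea of
strengthening the LP with constraints for heavy balls. The notion of volume
below, and its use to pay for a closed center, come from \citet{CMV22}. They
apply it to Voronoi cells, which leads to exponentially many constraints; we
need it only for balls.

The filtering procedure is due to \citet{HS85} and \citet{Ple87}. Running it with
radii taken from an LP goes back to \citet{LV92} and \citet{CGTS02}; our first
run follows the presentation of \citet{CN21}. Balls that reach halfway to the
nearest other candidate center are used by \citet{CL12}. The count in
Lemma~\ref{lem:close} is in the spirit of the bound of \citet{Ore62} that a graph
without isolated vertices is dominated by at most half of its vertices.

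Our marking rule is an instance of the potential method of \citet{Rag88} and
\citet{You95}, and \citet{AGGN10} also close centers greedily while reweighting
the groups. The marking problem itself is min-max item selection, for which
\citet{Doe13} gave a deterministic $O(\log\ell/\log\log\ell)$-approximation by
derandomized dependent rounding. Our fractional solution has enough slack to make
that tool unnecessary.

In another direction, the factor $e^{O(p)}$ is attainable in time exponential in
$k$ \citep{GJ21}, or in polynomial time with $k+\ell$ centers \citep{GSiV22}.

\section{Preliminaries}\label{sec:prelim}

Running times are polynomial in $n$, $\ell$, and the bit length of the numbers
$w_j(u)$ and $d(u,v)^p$. As usual, we treat $p$-th powers and roots as exact. For
a vector $y$ indexed by points, $y(A)$ stands for $\sum_{u\in A}y_u$.

Balls are open: $B(v,\rho)=\{u\in P:d(u,v)<\rho\}$. Let $\cB$ be the family of all
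balls other than $P$ itself; it has at most $n^2$ members. For $B\in\cB$, define
the \emph{depth} of a point $u$ in $B$ and the \emph{volume} of $B$ for group $j$
by
\[
h_B(u)=d(u,P\setminus B),\qquad \vol_j(B)=\sum_{u\in P}w_j(u)\,h_B(u)^p .
\]
The depth is zero outside $B$. By the triangle inequality,
\begin{equation}\label{eq:depth}
h_B(u)\ge\rho-d(u,v)\qquad\text{for } B=B(v,\rho)\in\cB \text{ and all } u\in P.
\end{equation}

The procedure $\Filter(U,r)$ takes a nonempty set $U\subseteq P$ and radii
$r:U\to\mathbb{R}_{\ge0}$. Starting from $F=\emptyset$, it scans $U$ in
nondecreasing order of $r$ and adds $u$ to $F$ whenever $d(u,F)>2r(u)$, where
$d(u,\emptyset)=\infty$. It returns $F$.

\begin{claim}\label{clm:filter}
The set $F=\Filter(U,r)$ satisfies
\begin{itemize}
\item[(a)] $d(u,F)\le2r(u)$ for all $u\in U$;
\item[(b)] $d(v,v')>2\max\{r(v),r(v')\}$ for all distinct $v,v'\in F$.
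\end{itemize}
\end{claim}
\begin{proof}
Part (a) holds as soon as $u$ has been scanned. Part (b) follows from the test
passed by the later of $v$ and $v'$, whose radius is the larger one.
\end{proof}

\section{An LP Relaxation for Socially Fair $\ell_p$-Clustering}\label{sec:lp}

Fix a budget $z>0$, and call $B\in\cB$ \emph{heavy} if $\vol_j(B)>z$ for some $j$.
The system $\LP(z)$ has two nonnegative variables for each point $u$. The
variable $y_u$ says whether $u$ is a center, and $D_u$ stands for $d(u,C)^p$.
\begin{align}
y(P)&\le k, \label{lp:count}\\
\textstyle\sum_{u\in P}w_j(u)\,D_u&\le z &&\text{for all } j\in[\ell],
   \label{lp:cost}\\
(1-y(B))\,h_B(u)^p&\le D_u &&\text{for all } B\in\cB,\ u\in P,
   \label{lp:depth}\\
y(B)&\ge1 &&\text{for all heavy } B\in\cB. \label{lp:heavy}
\end{align}

\begin{claim}\label{clm:valid}
$\LP(z)$ is feasible whenever $z\ge z^*$.
\end{claim}
\begin{proof}
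Let $y$ be the indicator vector of an optimal solution $C^*$, and let
$D_u=d(u,C^*)^p$. Then \eqref{lp:count} and \eqref{lp:cost} hold. If $B$ meets
$C^*$, then $y(B)\ge1$, so \eqref{lp:depth} and \eqref{lp:heavy} hold for $B$.
Otherwise $C^*\subseteq P\setminus B$, so $h_B(u)^p\le D_u$ for all $u$. This gives
\eqref{lp:depth}. It also gives $\vol_j(B)\le z$ for all $j$, so $B$ is not heavy.
\end{proof}

\paragraph{Choosing the Budget.}
If at most $k$ points carry positive weight, we open them all and pay nothing.
Otherwise $z^*\ge z_0$, where $z_0$ is the smallest positive number of the form
$w_j(u)\,d(u,v)^p$. We try $z=z_0,2z_0,4z_0,\dots$ until $\LP(z)$ is feasible. By
Claim~\ref{clm:valid}, this takes polynomially many trials and ends with
$0<z\le2z^*$. From now on, $(y,D)$ is a feasible solution for this $z$.

\section{Step 1: Opening Candidate Centers}\label{sec:step1}

Let
\[
r(u)=(4D_u)^{1/p},\qquad S=\Filter(P,r),\qquad t=|S|-k .
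\]
If $t\le0$, the algorithm returns $S$. In this section and the next two lemmas
we therefore assume $t\ge1$, and our aim is to close $t$ of the candidates in $S$.
For $v\in S$, put
\[
\rho(v)=d(v,S\setminus\{v\}),\qquad B_v=B\bigl(v,\rho(v)/2\bigr),\qquad
q_v=\max\{0,\,1-y(B_v)\}.
\]
The balls $B_v$ are pairwise disjoint, because
$\rho(v)/2+\rho(v')/2\le d(v,v')$ for distinct $v,v'\in S$. In particular, they
belong to $\cB$. We think of $q_v$ as the extent to which the LP closes $v$. Each
of the four LP constraints yields one property of $q$.

\begin{lemma}\label{lem:q}
The following hold.
\begin{itemize}
\item[(i)] $q(S)\ge t$.
\item[(ii)] $\sum_{v\in S}q_v\vol_j(B_v)\le z$ for all $j$.
\item[(iii)] $q_v\le1/4$ for all $v\in S$.
\item[(iv)] If $q_v>0$, then $\vol_j(B_v)\le z$ for all $j$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The balls are disjoint, so $q(S)\ge|S|-y(P)\ge t$ by \eqref{lp:count}.

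(ii) By \eqref{lp:depth}, $q_v\,h_{B_v}(u)^p\le D_u$ for all $u$. Hence
$q_v\vol_j(B_v)\le\sum_{u\in B_v}w_j(u)D_u$. Sum over the disjoint balls and apply
\eqref{lp:cost}.

(iii) By \eqref{eq:depth} and Claim~\ref{clm:filter}(b),
$h_{B_v}(v)\ge\rho(v)/2>r(v)$. By \eqref{lp:depth},
$q_v\,h_{B_v}(v)^p\le D_v=r(v)^p/4$.

(iv) If $q_v>0$, then $y(B_v)<1$, so $B_v$ is not heavy by \eqref{lp:heavy}.
\end{proof}

\section{Step 2: Closing the Surplus Centers}\label{sec:step2}

\subsection{Marking Candidates}

We first mark $2t$ candidates whose balls have small total volume for every
group. The metric plays no role here.

\begin{lemma}\label{lem:mark}
In polynomial time, we can find $M\subseteq S$ with $|M|=2t$ and
$\sum_{v\in M}\vol_j(B_v)\le\beta z$ for all $j$.
\end{lemma}
\begin{proof}
Let $T=\{v\in S:q_v>0\}$ and $a_j(v)=\vol_j(B_v)/z$. By Lemma~\ref{lem:q}(iv),
$a_j(v)\in[0,1]$ for $v\in T$. For $M\subseteq T$, define
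\[
\Phi_j(M)=\prod_{v\in M}\bigl(1+L\,a_j(v)\bigr),\qquad
\Phi(M)=\sum_{j=1}^{\ell}\Phi_j(M).
\]
Start with $M=\emptyset$, and $2t$ times add the point of $T\setminus M$ that
increases $\Phi$ the least.

Before each step $|M|<2t$, so parts (i) and (iii) of Lemma~\ref{lem:q} give
$q(T\setminus M)\ge t-2t/4=t/2$. In particular, there is a point to add. By
part (ii),
\[
\sum_{v\in T\setminus M}q_v\bigl(\Phi(M\cup\{v\})-\Phi(M)\bigr)
=L\sum_{j=1}^{\ell}\Phi_j(M)\sum_{v\in T\setminus M}q_v\,a_j(v)\le L\,\Phi(M).
\]
So the smallest increase is at most $(2L/t)\,\Phi(M)$. Since
$\Phi(\emptyset)=\ell\le e^L$, the final set has
$\Phi(M)\le e^L(1+2L/t)^{2t}\le e^{5L}$. By convexity, $(1+L)^a\le1+La$ for
$a\in[0,1]$. Therefore, for every $j$,
\[
(1+L)^{\sum_{v\in M}a_j(v)}\le\Phi_j(M)\le e^{5L},
\]
which means that $\sum_{v\in M}a_j(v)\le\beta$.
\end{proof}

\subsection{Filtering Again}

We cannot simply close all marked candidates, since they may be one another's
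only close neighbors. Instead, we let the filter decide. Define
\[
r'(v)=\begin{cases}\rho(v)&\text{if } v\in M,\\ 0&\text{if } v\in S\setminus M,
\end{cases}
\qquad\text{and}\qquad C=\Filter(S,r').
\]

\begin{lemma}\label{lem:close}
$|C|\le k$.
\end{lemma}
\begin{proof}
Send each $v\in M\cap C$ to a nearest other point $\sigma(v)$ of $S$, so that
$d(v,\sigma(v))=r'(v)$. By Claim~\ref{clm:filter}(b), $\sigma(v)\notin C$. The map
$\sigma$ is injective: $\sigma(v)=\sigma(v')$ gives $d(v,v')\le r'(v)+r'(v')$,
which Claim~\ref{clm:filter}(b) rules out for $v\ne v'$. Hence
$|M\cap C|\le|S\setminus C|$. Trivially $|M\setminus C|\le|S\setminus C|$ as well.
Adding the two inequalities gives $2t\le2|S\setminus C|$, so $|C|\le|S|-t=k$.
\end{proof}

Algorithm~\ref{alg:main} collects the steps. It remains to bound the cost.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\STATE Find $z\le2z^*$ and a solution $(y,D)$ of $\LP(z)$ as in
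       Section~\ref{sec:lp}.
\STATE $S=\Filter(P,r)$, where $r(u)=(4D_u)^{1/p}$. If $|S|\le k$, return $S$.
\STATE Mark a set $M$ of $2(|S|-k)$ points of $S$ greedily, as in
       Lemma~\ref{lem:mark}.
\STATE Return $\Filter(S,r')$, where $r'(v)=d(v,S\setminus\{v\})$ on $M$ and
       $r'(v)=0$ on $S\setminus M$.
\end{algorithmic}
\caption{Socially fair $\ell_p$-clustering by filtering twice.}
\label{alg:main}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:main} is deterministic, runs in polynomial time, and by
Lemma~\ref{lem:close} returns a set $C$ of at most $k$ centers. If it stops in
line 2, set $M=\emptyset$. In either case $S\setminus M\subseteq C$; when line 4
is reached, this is Claim~\ref{clm:filter}(a) for points of radius zero.

Fix $u\in P$. By Claim~\ref{clm:filter}(a), some $v\in S$ has $d(u,v)\le2r(u)$. If
$v\notin M$, then $d(u,C)\le2r(u)$. If $v\in M$, then
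\begin{align*}
d(u,C)&\le d(u,v)+2\rho(v)
   &&\text{by Claim~\ref{clm:filter}(a) for the second run}\\
&\le5\,d(u,v)+4\,h_{B_v}(u)
   &&\text{since } \rho(v)/2\le d(u,v)+h_{B_v}(u) \text{ by \eqref{eq:depth}}\\
&\le14\max\{r(u),\,h_{B_v}(u)\}
   &&\text{since } d(u,v)\le2r(u).
\end{align*}
In both cases,
\[
d(u,C)^p\le14^p\Bigl(4D_u+\sum_{x\in M}h_{B_x}(u)^p\Bigr).
\]
Multiply by $w_j(u)$ and sum over $u$. By \eqref{lp:cost} and
Lemma~\ref{lem:mark}, every group $j$ has
\[
\cost_j(C)\le14^p\Bigl(4z+\sum_{x\in M}\vol_j(B_x)\Bigr)
\le14^p(4+\beta)\,z\le2\cdot14^p(4+\beta)\,z^*. \qedhere
\]
\end{proof}

\begin{remark}[Bicriteria Approximation]
Step 1 alone also gives the bicriteria theorem of \citet{MV21}. For
$\gamma\in(0,1)$, run it with $r(u)=(D_u/\gamma)^{1/p}$. If $|S|>k$, the proof of
Lemma~\ref{lem:q}(iii) shows that $y(B_v)\ge1-\gamma$ for each of the disjoint
balls $B_v$. Hence $|S|\le k/(1-\gamma)$ in all cases. By
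Claim~\ref{clm:filter}(a) and \eqref{lp:cost},
$\faircost(S)\le2^{p+1}z^*/\gamma$.
\end{remark}

\end{document}
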